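\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{ques}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\Ric}{\textup{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\p}{\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Holomorphic curvature and Ricci curvature]{Negative holomorphic curvature can exclude negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a simply connected projective surface which has a K\"ahler metric of negative holomorphic sectional curvature, but on which no Hermitian metric has both nonpositive holomorphic sectional curvature and nonpositive Ricci curvature. For K\"ahler metrics there are such examples in every dimension $n\ge2$. Thus the change of metric in the Wu--Yau theorem cannot be avoided.
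\end{abstract}

\maketitle

\section{Introduction}

The holomorphic sectional curvature $H$ of a K\"ahler metric determines the whole curvature tensor. Its sign controls the sign of the scalar curvature, but not that of the Ricci curvature. Wu and Yau~\cite{WY} proved that on a projective manifold negativity does pass from $H$ to the Ricci curvature, provided one may change the metric: if some K\"ahler metric has $H<0$, then the canonical bundle is ample, so some K\"ahler metric has $\Ric<0$.

The hypothesis of this theorem has since been weakened in several steps. Tosatti--Yang~\cite{TY} removed projectivity, and Diverio--Trapani~\cite{DT} allowed $H$ to be quasi-negative. According to the recent preprints \cite{OAI,QT}, Kobayashi hyperbolicity alone is enough. In all these results the new metric comes from a Monge--Amp\`ere equation, and nothing is asserted about its holomorphic sectional curvature. It is natural to ask whether the conclusion can be strengthened, so that one metric has both properties. Broder~\cite{Bro} has asked for obstructions to the existence of such a metric.

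\begin{ques}\label{qu:both}
Does a projective manifold which has a K\"ahler metric with $H<0$ also have a K\"ahler metric with $H<0$ and $\Ric<0$?
\end{ques}

We show that the answer is no, even if the inequalities are not strict and the metric is only Hermitian.

\begin{theorem}\label{th:main}
There is a simply connected smooth projective surface $X$ such that
\begin{enumerate}
\item $X$ has a K\"ahler metric whose holomorphic sectional curvature is negative everywhere;
\item no Hermitian metric on $X$ satisfies both $H\le0$ and $\Ric\le0$.
\end{enumerate}
\end{theorem}

The examples are double covers of a rational surface, and their branch curves fill a nonempty open subset, in the classical topology, of a complete linear system. In higher dimensions we obtain the statement for K\"ahler metrics only.

\begin{theorem}\label{th:dim}
For every $n\ge2$ there is an $n$-dimensional projective manifold which has a K\"ahler metric with $H<0$, but no K\"ahler metric with $H\le0$ and $\Ric\le0$. It can be taken simply connected if $n\ne3,4$.
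\end{theorem}

The closest earlier result is due to Broder--Gaussier~\cite{BG}. They construct surfaces with a Hermitian metric of negative $H$ whose K\"ahler--Einstein metric does not have negative $H$, and which have no metric of nonpositive bisectional curvature. Both obstructions are inequalities between Chern numbers, and neither applies to a general metric of negative Ricci curvature. Simply connected projective manifolds with $H<0$ were constructed by Mohsen~\cite{Moh}, by asymptotic methods. Our construction is of a different kind. It starts from the method for fibrations used by Cheung~\cite{Che} and Broder--Gaussier~\cite{BG} for Hermitian metrics, and by Wan~\cite{Wan} for K\"ahler metrics on smooth fibrations. As in \cite{BG}, our fibers are hyperelliptic of genus three. The base, however, is $\PP^1$.

The proof runs as follows. We take a rational surface $P$, an ample line bundle $L$ with $K_P\cdot L<0$, and the nodal double cover $X_0=\{y^2=s_1s_2\}$, where $s_1,s_2$ are sections of $L$. The surface $X$ is a small smoothing of $X_0$. Near a node it is an affine quadric, and the lines on the quadric keep any metric with $H\le0$ from being much larger than the Euclidean one. The curves of the pencil spanned by $s_1,s_2$ lift to $X_0$ and meet the ramification locus only at the nodes. Along them, a limit of metrics with $H\le 0$ therefore behaves like a metric on $T_P$. Since $K_P\cdot L<0$, this is incompatible with $\Ric\le0$.

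It remains to choose $s_1,s_2$ so that $X_0$ has a negatively curved neighborhood. For this we let $s_1s_2$ approach a section vanishing on ten close pairs of fibers of $P\to\PP^1$. Ramification along either fiber of a pair compensates for the positive curvature of $\PP^1$. We switch from one fiber to the other with a cutoff function, in order to avoid the rest of the branch curve.

The conditions $H\le0$ and $\Ric\le0$ are closed. Hence Theorem~\ref{th:main} has the following consequence, which applies to the K\"ahler--Ricci flow and to the family of metrics used in \cite{WY}.

\begin{coro}
On the surface $X$, every $C^2$-continuous path of metrics from one with $H<0$ to one with $\Ric<0$ contains a metric for which both $H$ and the Ricci curvature take positive values.
\end{coro}

\subsection*{Notation}
We identify a Hermitian form $(\eta_{i\bar j})$ with the real $(1,1)$-form $\sqrt{-1}\sum\eta_{i\bar j}dz^i\wedge d\bar z^j$. For a volume form $V$ with local density $\psi$ we put $\Ric(V)=-\ddb\log\psi$. For a Hermitian metric $h$ in dimension $n$, the curvatures are those of the Chern connection, and $\Ric(h)=\Ric(h^n)$.

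By a \emph{jet} we mean the $2$-jet at $\zeta=0$ of a holomorphic curve $\gamma(\zeta)$. In coordinates it is given by $\gamma(0)$, $v=\gamma'(0)$ and $w=\gamma''(0)$. For a real $(1,1)$-form $\eta$ set
\begin{equation}\label{eq:Q}
\begin{split}
Q_\eta(\gamma)&=\p_\zeta\p_{\bar\zeta}\,\eta(\gamma',\overline{\gamma'})\big|_{\zeta=0}\\
&=\eta(w,\bar w)+2\re\,\p_{\bar v}\eta(w,\bar v)+\p_v\p_{\bar v}\eta(v,\bar v).
\end{split}
\end{equation}
This is linear in $\eta$ and compatible with holomorphic pullback. When $\eta=\ddb\varphi$ we write $Q_\varphi(\gamma)=(\p_\zeta\p_{\bar\zeta})^2(\varphi\circ\gamma)(0)$.

If $\eta$ is a metric, the minimum of \eqref{eq:Q} over $w$ is $-R(v,\bar v,v,\bar v)$. Thus $H\le0$ if and only if $Q_\eta\ge0$, that is, $|\gamma'|^2_\eta$ is subharmonic for every holomorphic curve $\gamma$ (compare Wu~\cite{Wu}). We say that $Q_\eta>0$ \emph{at a point} if $Q_\eta$ is positive on all nonconstant jets there. Taking $v=0$ in \eqref{eq:Q}, we see that this happens exactly when $\eta$ is positive definite and has $H<0$ at that point.

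Using any Hermitian metric, put $\|\gamma\|^4=|\gamma'|^4+|\nabla_{\gamma'}\gamma'|^2$ at $\zeta=0$. Both $Q_\eta$ and $\|\cdot\|^4$ are homogeneous of degree four under $\zeta\mapsto c\zeta$, $c>0$. The jets of norm one over a compact set form a compact set.

\section{Reduction to a nodal surface}

Let $b(t,x)$ be a general form of bidegree $(2,8)$ on $\PP^1\times\PP^1$. Its zero curve is smooth. By a dimension count, $b(t,\cdot)$ is nonzero with at least seven distinct roots for every $t$, and $b(\cdot,x)$ is nonzero for every $x$. Let $P$ be the double cover branched along this curve. It has two fibrations.

The first, $f:P\to\PP^1$, is given by $t$. Each of its fibers is either smooth of genus three, or irreducible with one node and of geometric genus two. In the latter case the covering involution exchanges the two branches at the node. The second, $x=[x_0:x_1]:P\to\PP^1$, has reduced conics as fibers. So $P$ is rational, and $x$ has finitely many critical points.

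Let $F$ and $G$ be the classes of the fibers of $f$ and $x$. Then $F\cdot G=2$ and $K_P=-F+2G$. We fix the ample and globally generated line bundle
\[
L=20F+100G .
\]
It satisfies
\begin{equation}\label{eq:deg}
(-K_P-2G)\cdot L=40,\qquad 2G\cdot L=80,\qquad -K_P\cdot L=120 .
\end{equation}
Away from the critical points of $x$, these three classes are those of $\ker dx$, of $T_P/\ker dx$, and of $\det T_P$.

Let $\pi:W\to P$ be the total space of $L$, with tautological section $y$. For $\sigma\in H^0(P,2L)$ put
\[
X_\sigma=\{y^2=\sigma\}\subset W .
\]
Call $s_1,s_2\in H^0(P,L)$ a \emph{general pair} if their zero curves are smooth and meet transversally, at points which are not critical for $x$. General pairs are dense, by Bertini's theorem. Both theorems rest on the next two lemmas.

\begin{lemma}\label{le:exist}
There is a general pair $s_1,s_2$ such that some neighborhood of $X_{s_1s_2}$ in $W$ has a K\"ahler metric with $H<0$.
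\end{lemma}

\begin{lemma}\label{le:obstr}
Let $s_1,s_2$ be a general pair and let $\Lambda\ge1$. If $X_\sigma$ is smooth and $\sigma$ is sufficiently close to $s_1s_2$, then there is no pair consisting of a Hermitian metric $h$ and a smooth volume form $V$ on $X_\sigma$ with
\begin{equation}\label{eq:pair}
H(h)\le0,\qquad \Ric(V)\le0,\qquad V\le\Lambda h^2,\qquad \int_{X_\sigma}V\ge\int_{X_\sigma}h^2 .
\end{equation}
\end{lemma}

We shall also use a mean value inequality. If $h$ is a Hermitian metric with $H\le0$ on the unit ball $B\subset\C^m$, then
\begin{equation}\label{eq:mean}
\tr h(0)\le C_m\int_B\tr h .
\end{equation}
Indeed, let $|v|=1$, $|w|\le1$ and $\gamma(\zeta)=\zeta v+\zeta^2w$. Then $h_0(v,\bar v)$ is at most the average of $|\gamma'|_h^2\le4\tr h(\gamma)$ over $|\zeta|=1/2$. Averaging over $w$ gives \eqref{eq:mean}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $s_1,s_2$ from Lemma~\ref{le:exist}. Let $X=X_\sigma$, where $\sigma$ is close to $s_1s_2$ and has a smooth zero curve $D$. Then $X$ lies in the given neighborhood, and the induced metric has $H<0$. Lemma~\ref{le:obstr} with $V=h^2$ gives the second assertion.

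The curve $D$ is smooth and ample, and $P$ is simply connected. So $\pi_1(P\setminus D)$ is abelian by Nori's theorem \cite[Proposition 3.27]{Nori}, and is therefore generated by a meridian of $D$. The subgroup corresponding to the double cover is generated by the square of this meridian, which is trivial in $\pi_1(X)$. Hence $X$ is simply connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dim}]
Let $m=n-2\ge1$. Choose an $m$-dimensional projective manifold $Y$ with $b_2(Y)=1$ and a K\"ahler metric $\omega_Y$ with $H<0$. For $m=1$ take a curve of genus two. For $m=2$ take Mumford's fake projective plane~\cite{Mum}, which is a ball quotient by \cite{Yau}. For $m\ge3$ use Mohsen's theorem~\cite{Moh} that there are complete intersections of every dimension in projective spaces carrying K\"ahler metrics with $H<0$. By the Lefschetz theorem these have $b_2=1$ and are simply connected.

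By \eqref{eq:mean} there is $\Lambda_0\ge1$ such that every K\"ahler metric in the class $[\omega_Y]$ with $H\le0$ is at most $\Lambda_0\omega_Y$. Choose $X$ as above, applying Lemma~\ref{le:obstr} with $\Lambda=\Lambda_0^m$. A product metric on $X\times Y$ has $H<0$.

Suppose that $\omega$ is a K\"ahler metric on $X\times Y$ with $H\le0$ and $\Ric\le0$. As $b_1(X)=0$, we may scale it so that $[\omega]=\alpha+[\omega_Y]$ with $\alpha\in H^{1,1}(X)$. For $z\in Y$ let $h_z=\omega|_{X\times\{z\}}$, and define volume forms $V_z$ on $X$ by
\[
\omega^n=\tbinom n2\,V_z\wedge\omega_Y^m .
\]
Then $H(h_z)\le0$ and $\Ric(V_z)\le0$. The determinant of a positive matrix is at most the product of the determinants of its diagonal blocks, so $V_z\le\Lambda h_z^2$. Finally, the average of $\int_XV_z$ over $Y$ equals $\alpha^2=\int_Xh_z^2$. Thus \eqref{eq:pair} holds for some $z$, a contradiction.
\end{proof}

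\section{Proof of existence}

In this section we prove Lemma~\ref{le:exist}. The following consequence of compactness will be used several times:
\begin{equation}\label{eq:fin}
\parbox{0.82\textwidth}{if $Q_{\eta'}\ge0$ on a compact set of jets, and $Q_{\eta}>0$ on the part of it where $Q_{\eta'}=0$, then $Q_{\eta+A\eta'}>0$ on that set for all large $A$.}
\end{equation}
We begin with the fibers of $f$. A jet $\gamma$ in $P$ is called \emph{vertical} if the jet of $f\circ\gamma$ is constant.

\begin{prop}\label{pr:vert}
There is a smooth closed real $(1,1)$-form $g$ on $P$ such that $Q_g>0$ on all nonconstant vertical jets.
\end{prop}

\begin{proof}
Let $\omega_0$ be a K\"ahler form invariant under the covering involution, and fix $t\in\PP^1$. On the normalization of $f^{-1}(t)$, the metric of constant negative curvature with the same area as $\omega_0$ has the form $\omega_0+\ddb\varphi$. The function $\varphi$ is invariant under the involution, so it descends to $f^{-1}(t)$.

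We extend $\varphi$ to a smooth function $\varphi_t$ on $P$. At a node we do this in a particular way. Choose coordinates in which the fiber is $\{z_1z_2=0\}$, and a local potential $\psi$ of $\omega_0$ with $\psi+\varphi=0$ at the node. Let $\psi_1,\psi_2$ be the restrictions of $\psi+\varphi$ to the two axes, and set $\varphi_t=\psi_1(z_1)+\psi_2(z_2)-\psi$ near the node. There $\omega_0+\ddb\varphi_t$ is a product of two negatively curved metrics, so $Q>0$ at the node. At a smooth point of the fiber, the vertical jets are the jets of the fiber. Thus $\omega_0+\ddb\varphi_t$ has $Q>0$ on the nonconstant vertical jets over $t$. By compactness the same holds over a neighborhood of $t$.

Take a finite partition of unity $\{\chi_t\}$ on $\PP^1$ subordinate to these neighborhoods, and put
\[
g=\omega_0+\ddb\sum_t(\chi_t\circ f)\,\varphi_t .
\]
For a vertical jet, $\p_\zeta^a\p_{\bar\zeta}^b(\chi_t\circ f\circ\gamma)(0)=0$ whenever $a,b\le2$ and $a+b>0$. Hence $Q_g(\gamma)=\sum\chi_t\,Q_{\omega_0+\ddb\varphi_t}(\gamma)>0$ if $\gamma$ is nonconstant.
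\end{proof}

Next we estimate the cost of cutting off a potential with $Q>0$.

\begin{prop}\label{pr:cut}
Let $\Phi$ be a smooth real function on $\C$ with $Q_\Phi>0$ at each point of a compact set $K$. Let $\lambda$ be a smooth real function on $P$. Then there is a constant $C$ such that
\[
(\p_\zeta\p_{\bar\zeta})^2\big[(\lambda^4\circ\gamma)(\Phi\circ\gamma_1)\big](0)\ge-C\|\gamma\|^4
\]
for all jets $\gamma$ in $P$ and all jets $\gamma_1$ in $\C$ with $\gamma_1(0)\in K$.
\end{prop}

\begin{proof}
Consider derivatives $\p_\zeta^a\p_{\bar\zeta}^b$ with $a,b\le2$ and $a+b=k$. Such a derivative of $\lambda^4\circ\gamma$ is $O(|\lambda|^{4-k}\|\gamma\|^k)$, and such a derivative of $\Phi\circ\gamma_1$ is $O(\|\gamma_1\|^k)$. Put $s=|\lambda(\gamma(0))|\,\|\gamma_1\|$. By the Leibniz rule the left side is at least
\[
cs^4-C\sum_{k=1}^4s^{4-k}\|\gamma\|^k
\]
for some $c>0$. Now apply Young's inequality.
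\end{proof}

We also need two model potentials on the plane. They have cone points at different places, but agree outside a disk.

\begin{prop}\label{pr:model}
There are distinct points $a_0=0$ and $a_1$ in the disk $\{|T|<1/4\}$, and continuous real functions $\Phi_0,\Phi_1$ on the $T$-plane, with the following properties.
\begin{enumerate}
\item The function $u\mapsto\Phi_\nu(a_\nu+u^2)$ is smooth, and has $Q>0$ where $|a_\nu+u^2|\le3/4$.
\item For $|T|\ge3/4$ we have $\Phi_0=\Phi_1$ and $Q_{\Phi_0}\ge0$.
\item For $|T|\ge1$ the form $\ddb\Phi_0$ is the flat metric $\frac14|T|^{-1/2}|dT|^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi(u)$ be a smooth radial function which is strictly subharmonic for $|u|<1$ and equals $\log|u|$ for $|u|\ge1$. The metric $e^{\psi}|du|^2$ has nonpositive curvature, negative for $|u|<1$. Write its smooth radial potential as $\Phi_0(u^2)$. Choose a cutoff function $\chi$ equal to $1$ on $\{|T|\le1/2\}$ and supported in $\{|T|<3/4\}$, and set
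\[
\Phi_1(T)=\Phi_0(T)+\chi(T)\big(\Phi_0(T-a_1)-\Phi_0(T)\big).
\]
On $\{|T|\le1/2\}$ this is a translate of $\Phi_0$. On $\{1/2\le|T|\le3/4\}$ it tends smoothly to $\Phi_0$ as $a_1\to0$. So any sufficiently small $a_1\ne0$ will do.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:exist}]
\emph{Step 1: a singular metric on $P$.}
Fix ten regular values $t_1,\dots,t_{10}$ of $f$, and a smooth real $(1,1)$-form $\theta$ on $\PP^1$ with $Q_\theta>0$ at these points. Let $g_1=g+Af^*\theta$ with $A$ large. By Proposition~\ref{pr:vert} and \eqref{eq:fin}, there are disjoint open disks $D_i\ni t_i$, consisting of regular values, and $c>0$ such that
\begin{equation}\label{eq:g1}
Q_{g_1}(\gamma)\ge c\|\gamma\|^4\qquad\text{for all jets over }\textstyle\bigcup D_i .
\end{equation}
On vertical jets we still have $Q_{g_1}=Q_g$.

Let $\mu\ge0$ be a smooth $(1,1)$-form on $\PP^1$ which vanishes near each $t_i$, is positive outside $\bigcup D_i$, and has integral $2\pi(\frac{10}4-2)$. Solving a Poisson equation, we obtain a conformal metric $\kappa$ on $\PP^1\setminus\{t_i\}$ with $\Ric(\kappa)=-\mu$, whose density near $t_i$ is $|t-t_i|^{-1/2}$ times the exponential of a harmonic function. Thus $Q_\kappa\ge0$, and $Q_\kappa>0$ outside $\bigcup D_i$. By \eqref{eq:fin} we may multiply $\kappa$ by a large constant so that
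\begin{equation}\label{eq:out}
Q_{g_1+f^*\kappa}>0\qquad\text{at all points over }\PP^1\setminus\textstyle\bigcup D_i .
\end{equation}
Near $t_i$ the metric $\kappa$ is a flat cone. So there is a coordinate $\tau_i$ centered at $t_i$ in which $\kappa=\frac14|\tau_i|^{-1/2}|d\tau_i|^2$.

\emph{Step 2: moving the singularities.}
Choose smooth real functions $\lambda_0,\lambda_1$ on $P$ such that $\lambda_0^4+\lambda_1^4=1$ and $\lambda_\nu$ vanishes near $\{x_\nu=0\}$. For small $\varepsilon>0$ define
\[
\beta=\varepsilon^{3/2}\,\ddb\big[\lambda_0^4\,\Phi_0(\tau_i/\varepsilon)+\lambda_1^4\,\Phi_1(\tau_i/\varepsilon)\big]\qquad\text{over }\{|\tau_i|<2\varepsilon\},
\]
and $\beta=f^*\kappa$ elsewhere. By Proposition~\ref{pr:model} the two expressions agree where $\varepsilon\le|\tau_i|<2\varepsilon$. Let $t_{i\nu}$ be the point $\tau_i=\varepsilon a_\nu$. Then $\beta$ is a closed current with continuous local potentials, and it is smooth outside the compact set
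\[
\Sigma=\bigcup_{i,\nu}\ f^{-1}(t_{i\nu})\cap\supp\lambda_\nu .
\]

Let $\gamma$ be a jet over $\{|\tau_i|\le3\varepsilon/4\}\setminus\{t_{i0},t_{i1}\}$. Apply Proposition~\ref{pr:cut} to each of the two terms, with $\gamma_1=((\tau_i\circ f\circ\gamma)/\varepsilon-a_\nu)^{1/2}$. This gives
\[
Q_\beta(\gamma)\ge-C\varepsilon^{3/2}\|\gamma\|^4,
\]
where $C$ does not depend on $\varepsilon$. Over $D_i\setminus\{|\tau_i|\le3\varepsilon/4\}$ we have $Q_\beta\ge0$. Fix $\varepsilon$ with $C\varepsilon^{3/2}<c$, and put $\Omega=g_1+\beta$. From \eqref{eq:g1}, \eqref{eq:out} and continuity we get $c'>0$ with
\begin{equation}\label{eq:Omega}
Q_\Omega(\gamma)\ge c'\|\gamma\|^4\qquad\text{for all jets in }P\setminus\Sigma .
\end{equation}

\emph{Step 3: the double cover.}
Let $p_\nu(t)$ be a form of degree ten with zeros $t_{1\nu},\dots,t_{10\,\nu}$. Put
\[
r=p_1x_0^{100}+p_0x_1^{100},\qquad \sigma_\infty=(p_0r)(p_1r),\qquad X_\infty=X_{\sigma_\infty}.
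\]
Both $p_0r$ and $p_1r$ are sections of $L$. On the fiber $f^{-1}(t_{i\nu})$, the section $r$ vanishes only where $x_\nu=0$. So $r$ has no zero on $\Sigma$. Consequently $X_\infty$ is smooth over a neighborhood $U$ of $\Sigma$, and near each point over $\Sigma$ the relevant function $(\tau_i/\varepsilon-a_\nu)^{1/2}$ is holomorphic on $X_\infty$. The local potentials of $\Omega$ therefore pull back to smooth functions on $X_\infty\cap\pi^{-1}(U)$.

Write $\Omega=\Omega_0+\ddb\Psi$, where $\Omega_0$ is smooth and $\Psi$ is continuous with compact support in $U$. Extend $\pi^*\Psi|_{X_\infty}$ to a smooth function $\tilde\Psi$ with compact support in $\pi^{-1}(U)$. Let
\[
\Omega_1=\pi^*\Omega_0+\ddb\tilde\Psi,\qquad E=y^2-\sigma_\infty .
\]
For $k=1,2,3$, let $J_k$ be the compact set of jets of norm one in $W$ with $E\circ\gamma=O(\zeta^k)$. Then
\[
Q_{\Omega_1}(\gamma)\ge c'\|\pi\circ\gamma\|^4\qquad\text{for }\gamma\in J_3 .
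\]
Over $P\setminus U$ this is \eqref{eq:Omega}. Over $U$ the elements of $J_3$ are jets of the manifold $X_\infty$, and the inequality follows from \eqref{eq:Omega} by continuity.

\emph{Step 4: a neighborhood of $X_\infty$.}
Fix a Hermitian metric on $L$. We make three observations, in which derivatives are taken in a local holomorphic frame having length one at the base point.
\begin{enumerate}
\item If $\pi\circ\gamma$ is a constant jet and $\gamma$ is not, then
\[
Q_{|y|^2+|y|^4}(\gamma)=|(y\circ\gamma)''|^2+|(y^2\circ\gamma)''|^2>0 .
\]
\item On $J_2$ we have $Q_{|E|^2}(\gamma)=|(E\circ\gamma)''|^2$, which vanishes exactly on $J_3$.
\item On $J_1$ we have $Q_{|E|^4}(\gamma)=4|(E\circ\gamma)'|^4$, which vanishes exactly on $J_2$.
\end{enumerate}
Apply \eqref{eq:fin} on $J_3$, then on $J_2$, then on $J_1$. We obtain constants $A_1,A_2,A_3$ such that the closed form
\[
A_1\Omega_1+\ddb\big(|y|^2+|y|^4+A_2|E|^2+A_3|E|^4\big)
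\]
has $Q>0$ on $J_1$, that is, at every point of $X_\infty$. It is therefore a K\"ahler metric with $H<0$ on a neighborhood of $X_\infty$. This neighborhood contains $X_{s_1s_2}$ for every general pair $s_1,s_2$ close enough to $p_0r,\,p_1r$.
\end{proof}

\section{Proof of nonexistence}

In this section we prove Lemma~\ref{le:obstr}. Fix a general pair $s_1,s_2$. Let $X_0=X_{s_1s_2}$, and let $X_0^*$ be its smooth locus, which is connected. Let $\sigma_j\to s_1s_2$ be such that each $X_j=X_{\sigma_j}$ is smooth.

Near a common zero of $s_1,s_2$, trivialize $L$ and use $z_1=s_1$, $z_2=s_2$ as coordinates. There $X_0$ is the cone $y^2=z_1z_2$. We uniformize it by
\begin{equation}\label{eq:unif}
q=(q_1,q_2)\longmapsto(z_1,z_2,y)=(q_1^2,\,q_2^2,\,q_1q_2).
\end{equation}

By the implicit function theorem, every sufficiently small holomorphic chart of $X_0^*$ is a uniform limit of holomorphic charts of $X_j$. Convergence of tensors on $X_j$ to a tensor on $X_0^*$ is understood in such charts.

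Let $h$ be a positive semidefinite Hermitian form with coefficients in $L^\infty_{\rm loc}\cap W^{1,2}_{\rm loc}$. We call $h$ \emph{admissible} if in every chart, and for all constant vectors $v,w$,
\begin{equation}\label{eq:weak}
h(w,\bar w)+2\re\,\p_{\bar v}h(w,\bar v)+\p_v\p_{\bar v}h(v,\bar v)\ge0
\end{equation}
in the sense of distributions. We first describe the limits of metrics with $H\le0$. No condition on the Ricci curvature is needed here.

\begin{prop}\label{pr:limit}
Let $h_j$ be Hermitian metrics on $X_j$ with $H\le0$. After scaling each $h_j$ by a constant and passing to a subsequence, the $h_j$ are locally uniformly bounded along $X_0^*$ and converge almost everywhere to a nonzero admissible form $h$. Near each node, in the coordinates \eqref{eq:unif},
\begin{equation}\label{eq:growth}
\tr h_q\le C_\delta|q|^{2-\delta}\qquad\text{a.e., for every }\delta>0 .
\end{equation}
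\end{prop}

\begin{proof}
By the Morse lemma with parameters, near each node there are coordinates, converging to $(z_1,z_2)$, in which $X_j$ is a quadric $y^2=z_1z_2+e_j$ with $0\ne e_j\to0$. Let $\rho$ be the Euclidean norm of $(z_1,z_2,y)$. After rescaling we may assume that the balls $\{\rho\le2\}$ lie in disjoint charts. Fix a Hermitian metric on $W$. Scale $h_j$ so that the maximum of its norm over $X_j\setminus\bigcup\{\rho<1\}$ equals $1$.

\emph{Bounds inside the balls.}
The linear vector fields
\[
z_1\p_y+2y\p_{z_2},\qquad z_2\p_y+2y\p_{z_1},\qquad z_1\p_{z_1}-z_2\p_{z_2}
\]
span the tangent plane to the level set of $y^2-z_1z_2$ at every point but the origin. Let $\xi$ be one of them and $\gamma$ a nonconstant integral curve. Then $\gamma$ is entire and unbounded, and $|\xi|^2_{h_j}\circ\gamma=|\gamma'|^2_{h_j}$ is bounded and subharmonic on $\{\rho\circ\gamma<1\}$. The maximum principle for bounded subharmonic functions gives $|\xi|^2_{h_j}\le C$ on $\{\rho\le1\}$. Hence the $h_j$ are locally uniformly bounded along $X_0^*$.

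Every point of $X_j\cap\{\rho\le1\}$ also lies on a line contained in the quadric. If $v$ is a Euclidean unit vector along this line, the maximum principle gives
\begin{equation}\label{eq:line}
|v|^2_{h_j}\le C .
\end{equation}

\emph{Convergence.}
In a chart, $m_v=\p_v\p_{\bar v}h_j(v,\bar v)$ is nonnegative. Integration by parts against a cutoff function shows that it is bounded in $L^1_{\rm loc}$. Since \eqref{eq:weak} holds for all multiples of $w$, we have
\[
|\p_{\bar v}h_j(w,\bar v)|^2\le h_j(w,\bar w)\,m_v .
\]
By polarization, $\p_{\bar k}(h_j)_{i\bar l}+\p_{\bar l}(h_j)_{i\bar k}$ is bounded in $L^2_{\rm loc}$. For compactly supported functions $b_1,b_2$, integration by parts gives
\[
\sum_{k,l}\|\p_{\bar k}b_l+\p_{\bar l}b_k\|_{L^2}^2=2\sum_{k,l}\|\p_{\bar k}b_l\|_{L^2}^2+2\Big\|\sum_k\p_kb_k\Big\|_{L^2}^2,
\]
and also $\|\p_kb_l\|_{L^2}=\|\p_{\bar k}b_l\|_{L^2}$. So the $h_j$ are bounded in $W^{1,2}_{\rm loc}$. A subsequence converges in $L^2_{\rm loc}$ and almost everywhere to an admissible form $h$. It is nonzero, by the normalization and \eqref{eq:mean}.

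\emph{Growth at a node.}
The only line in the cone through a point other than the vertex is the radial one. So \eqref{eq:line} passes to the limit as a bound in the radial direction. In the coordinates \eqref{eq:unif} it reads
\begin{equation}\label{eq:radial}
h_q(q,\bar q)\le C|q|^4\qquad\text{a.e. on }\{0<|q|\le r_0\}.
\end{equation}
Let $M(s)$ be the essential supremum of $|q|^{-2}\tr h_q$ over $\{s\le|q|\le r_0\}$. Fix $K\ge4$, and let $v$ be one of the two coordinate vectors. For almost every $q$, the line $q'=q+\zeta v$ misses the origin and $h_{q'}(v,\bar v)$ is subharmonic in $\zeta$.

Suppose $|q|\le r_0/(3K)$ and $K|q|\le|\zeta|\le2K|q|$. Then $K|q|/2\le|q'|\le\min(2|\zeta|,r_0)$. Since $v=(q'-q)/\zeta$, the bound \eqref{eq:radial} gives
\[
h_{q'}(v,\bar v)\le\frac2{|\zeta|^2}\big(C|q'|^4+|q|^2\tr h_{q'}\big)\le\big(C'K^2+8M(K|q|/2)\big)|q|^2 .
\]
By the sub-mean value property, $h_q(v,\bar v)$ obeys the same bound. Summing over the two choices of $v$, we find
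\[
M(s)\le C_K+16\,M(Ks/2)
\]
for all small $s$. Iterating, $M(s)=O(s^{-\delta})$ with $\delta=\log16/\log(K/2)$. As $K$ is arbitrary, this proves \eqref{eq:growth}.
\end{proof}

A priori the limit $h$ could be degenerate, in which case its determinant carries no information. The next proposition shows that a degenerate limit has a stronger curvature property instead. We call a nonnegative function \emph{log-psh} if it agrees almost everywhere with $e^u$, where $u$ is plurisubharmonic or identically $-\infty$. We then always work with this representative.

\begin{prop}\label{pr:rank}
Let $h$ be an admissible form on a ball in $\C^2$ with $\det h=0$ almost everywhere. Then $h(\xi,\bar\xi)$ is log-psh for every holomorphic vector field $\xi$.
\end{prop}

\begin{proof}
The statement is local, so we may assume that $h$ and $\xi$ are bounded. The sets $\{h\ne0,\ h(v,\bar v)=0\}$ are disjoint for distinct directions $[v]$. So for all but countably many directions this set has measure zero. Fix such a $v$, and put
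\[
A=h(v,\bar v),\qquad B=h(\xi,\bar v).
\]
Then $|B|^2=A\,h(\xi,\bar\xi)\le CA$.

The distribution $\p_v\p_{\bar v}A$ is a positive measure. Replacing it in \eqref{eq:weak} by its absolutely continuous part, we obtain a pointwise inequality which holds almost everywhere for all $w$. Hence the linear form $w\mapsto\p_{\bar v}h(w,\bar v)$ vanishes on $\ker h$ almost everywhere. The vector $A\xi-Bv$ lies in $\ker h$, so
\begin{equation}\label{eq:AB}
A\,\p_{\bar v}B=B\,\p_{\bar v}A\qquad\text{a.e.}
\end{equation}

Now restrict to a line parallel to $v$, with coordinate $\zeta$. What follows holds for almost every such line. By \eqref{eq:weak} with $w=cv$, the function $|e^{c\zeta}|^2A$ is subharmonic for every $c\in\C$. So $u=\log A$ is subharmonic or identically $-\infty$. In the second case $h$ vanishes almost everywhere on the line.

In the first case $\bar\p u\in L^{4/3}_{\rm loc}$. Moreover $A^{-1/2}\in L^4_{\rm loc}$ outside a discrete set $Z$, consisting of the large atoms of the Riesz measure of $u$. By \eqref{eq:AB},
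\[
\Big|\bar\p\frac B{A+\epsilon}\Big|=\frac{\epsilon\,|B|\,|\bar\p u|}{(A+\epsilon)^2}\le CA^{-1/2}|\bar\p u| .
\]
Let $\epsilon\to0$. By dominated convergence, $B/A$ is holomorphic outside $Z$. Thus $h(\xi,\bar\xi)=|B/A|^2e^u$ is subharmonic outside $Z$. Being bounded, it is subharmonic across $Z$.

We conclude that $\p_v\p_{\bar v}\,[h(\xi,\bar\xi)]\ge0$ as a distribution, for a dense set of $v$. So $h(\xi,\bar\xi)$ is plurisubharmonic. The same applies to $e^\ell\xi$ for every linear function $\ell$, and this implies that $h(\xi,\bar\xi)$ is log-psh.
\end{proof}

We now bring in the pencil spanned by $s_1$ and $s_2$. Let $X_0^\circ$ be the set of points of $X_0$ where $y\ne0$ and which do not lie over critical points of $x$. On this set $\pi$ is a local biholomorphism, so the tangent bundle is $\pi^*T_P$.

\begin{prop}\label{pr:vanish}
Let $N$ be a holomorphic line bundle on $P$ with $N\cdot L>0$. Let $|\cdot|$ be a measurable seminorm on $\pi^*N$ over $X_0^\circ$ such that:
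\begin{enumerate}
\item $|e|^2$ is log-psh for every local holomorphic section $e$;
\item if $e$ is a frame of $N$ near the image of a node, then $|e|^2=O(|q|^{-\delta})$ for every $\delta>0$, on every cone $\{R^{-1}<|q_1/q_2|<R\}$.
\end{enumerate}
Then $|\cdot|=0$ almost everywhere.
\end{prop}

\begin{proof}
For $c\in\C^*$ consider the curve
\[
C_c=\{s_1=c^2s_2,\ y=cs_2\}\subset X_0 .
\]
These curves cover $X_0^\circ$. For all but finitely many $c$, the map $\pi$ identifies $C_c$ with a smooth connected member of $|L|$, and $C_c\setminus X_0^\circ$ consists of the nodes. Near a node, $C_c$ is the image of the line $q_1=cq_2$, and $z_2=q_2^2$ is a coordinate on it.

Suppose that the seminorm does not vanish identically on such a curve. By (2), near a node the subharmonic function $\log|e|^2$ is at most $C_\delta-\delta\log|z_2|$ for every $\delta>0$. By the maximum principle it is bounded above, so it extends subharmonically across the node. Then $N|_{C_c}$ has a singular metric of nonpositive curvature. This contradicts $N\cdot L>0$.
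\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:obstr}]
If the lemma fails, there are $\sigma_j\to s_1s_2$ and pairs $(h_j,V_j)$ on $X_j$ satisfying \eqref{eq:pair}. Scale $h_j$ as in Proposition~\ref{pr:limit}, scale $V_j$ accordingly, and let $h$ be the limit.

Near a node, the vector field $\p/\p z_k$ on $P$ lifts to $(2q_k)^{-1}\p/\p q_k$. So \eqref{eq:growth} shows that every holomorphic vector field $\xi$ defined on $P$ near the image of a node satisfies
\begin{equation}\label{eq:fields}
h(\xi,\bar\xi)=O(|q|^{-\delta})\quad\text{on }\{R^{-1}<|q_1/q_2|<R\},
\end{equation}
for all $\delta>0$ and $R>1$.

Suppose that $\det h=0$ almost everywhere. By Proposition~\ref{pr:rank}, \eqref{eq:fields} and \eqref{eq:deg}, we can apply Proposition~\ref{pr:vanish} to the restriction of $h$ to $\ker dx$. So this restriction vanishes, and $h$ descends to a seminorm on $T_P/\ker dx$. The same proposition applies to it and gives $h=0$, a contradiction. Hence $\det h>0$ on a set of positive measure. By Fatou's lemma,
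\begin{equation}\label{eq:mass}
\liminf_j\int_{X_j}V_j\ge\liminf_j\int_{X_j}h_j^2>0 .
\end{equation}

Next consider the logarithms of the local densities of $V_j$. They are plurisubharmonic because $\Ric(V_j)\le0$, and locally uniformly bounded above because $V_j\le\Lambda h_j^2$. Since $X_0^*$ is connected, a subsequence either tends to $-\infty$ locally uniformly, or converges almost everywhere to plurisubharmonic functions. In the second case the limit is a nonzero log-psh seminorm on $\det T_P$ over $X_0^\circ$, bounded by $\Lambda h^2$. In view of \eqref{eq:fields} and \eqref{eq:deg}, this contradicts Proposition~\ref{pr:vanish}. So $V_j\to0$ locally uniformly along $X_0^*$.

It remains to estimate the mass of $V_j$ near the nodes. On $X_j\cap\{\rho\le1\}$ write $V_j=\psi_j\,\Theta\wedge\bar\Theta$, where $\Theta=dz_1\wedge dz_2/y$ is a nowhere vanishing holomorphic form on the quadric. The function $\psi_j$ is plurisubharmonic and tends to zero uniformly on $\{\rho=1\}$. By the maximum principle it tends to zero uniformly on $\{\rho\le1\}$. Moreover
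\[
\int_{X_j\cap\{\rho\le1\}}\Theta\wedge\bar\Theta\le C\int_{|z_1|,|z_2|\le1}\frac1{|z_1z_2+e_j|}\le C'\int_{|z_2|\le1}\frac1{|z_2|}<\infty,
\]
where the last two integrals are taken with respect to Lebesgue measure. Therefore $\int_{X_j}V_j\to0$, which contradicts \eqref{eq:mass}.
\end{proof}

\end{document}
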